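\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minimum Makespan with Uninterruptible Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scheduling of file transfers in a network, where each transfer occupies both of its endpoints and cannot be interrupted. On bipartite networks this is the open shop problem. A greedy schedule is at most twice as long as the optimum $T^*$ of the relaxed problem in which interruptions are allowed. For general transfer lengths, the known improvements carry an error term that grows with the size of the network. We show that the relaxation is asymptotically exact: if no transfer is longer than $p$, there is an uninterrupted schedule of length $T^*+O(p^{1/22}(T^*)^{21/22})$, with an absolute implied constant. This gives a randomized asymptotic approximation scheme for file transfers, and for open shops with arbitrarily many machines. We further show that all the completion times of a relaxed schedule can be approximated simultaneously, even when nodes have several ports. Finally, we show that the conjectured ratio $3/2$ for open shops holds asymptotically when every job and every machine has at most one long operation.
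\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

Consider a network of computers that must exchange a given collection of files. We describe the task by a loopless multigraph $G=(V,E)$ whose edges are the transfers. A transfer $e=uv$ keeps both $u$ and $v$ busy for $p_e>0$ consecutive time units, and a node takes part in one transfer at a time. Let $T(G)$ be the least time needed to complete all the transfers. This is the file transfer problem of Coffman, Garey, Johnson and LaPaugh~\cite{CGJL}. When all lengths equal one, $T(G)$ is the chromatic index of $G$. When $G$ is simple and bipartite, with jobs on one side and machines on the other, it is the optimal makespan of an open shop~\cite{GS}.

The problem becomes easy if transfers may be interrupted and resumed. Such a \emph{preemptive} schedule is a sequence of matchings, each run for some duration, and its least length $T^*(G)$ can be computed in polynomial time~\cite{Edmonds,GLS}. Let $\Delta(G)$ be the largest \emph{load} of a node, that is, the largest total length of the transfers at one node. Then $\Delta(G)\le T^*(G)\le T(G)$, and $T^*(G)=\Delta(G)$ for bipartite $G$~\cite{GS}.

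How much is lost by forbidding interruptions? Suppose we start transfers greedily whenever both of their endpoints are free. A transfer then waits only while one of its endpoints is busy, which gives the classical bound.

\begin{theorem}[\cite{BF82,CGJL}]\label{thm:greedy}
For every $G$, a greedy schedule has length at most $2\Delta(G)\le 2T^*(G)$.
\end{theorem}

Improving the factor $2$ for open shops is among the ten problems of Schuurman and Woeginger~\cite{SW99}, and Woeginger~\cite{W18} asks whether the true ratio between $T$ and $\Delta$ in an open shop is $3/2$. The ratio cannot be smaller than $3/2$, and approximating $T$ within a factor below $5/4$ is NP-hard~\cite{Williamson}. Both obstacles, however, use transfers whose length is comparable to that of the whole schedule.

This leaves the asymptotic problem. Writing $p\triangleq\max_e p_e$, is it true that
\begin{align}\label{eq:question}
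T(G)\le(1+\epsilon)T^*(G)+O_\epsilon(p)
\end{align}
for every $\epsilon>0$, with a constant that does not depend on the network? For unit lengths this is a theorem of Kahn~\cite{Kahn}. For general lengths, to our knowledge, no such bound was known with any leading constant below $2$, even for open shops. In this paper we settle the asymptotic problem.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ such that for every $G$,
\begin{align}\label{eq:main}
T(G)\le T^*(G)+\kappa\, p^{1/22}\,T^*(G)^{21/22}.
\end{align}
For rational lengths, a schedule meeting this bound can be found by a randomized algorithm in expected polynomial time.
\end{theorem}

By the weighted AM--GM inequality, Theorem~\ref{thm:main} implies~\eqref{eq:question} with the additive term $O(\epsilon^{-21})p$. The asymptotic approximation ratio of both problems is therefore $1$.

The proof, given in Sections~\ref{sec:lem} and~\ref{sec:proof}, starts from an idea of Ardimanov, Shayevitz and Tamo~\cite{AST}. They show that the relaxed optimum of a guessing game is attained, because the constraints ignored by the relaxation form a union of two pairings. Such a union can always be $2$-colored, with one free binary choice for each connected component.

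We use these free choices to turn a relaxed schedule into a real one. Transfers of very different lengths are hard to interleave, so we cut time into windows and let each node handle one kind of transfer in each window. Neighbors must then agree on the kind often enough. Any two windows give a union of two matchings, and each of its components can be switched on its own. A component may be enormous, but switching it changes the plans of only two nodes that look for partners, namely its ends. This lets us choose the switches so that every node finds its fair share of partners in every window.

In Section~\ref{sec:ports} we allow nodes with several ports, and show that a single uninterrupted schedule approximates all the completion times of a given preemptive one. In Section~\ref{sec:long} we admit long transfers, at most one at each node, and obtain the tight ratio $3/2+o(1)$. We do not settle the questions of~\cite{SW99,W18} for arbitrary instances; Section~\ref{sec:discussion} explains where our method stops.

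\section{Related Work}\label{sec:related}

Coffman et al.~\cite{CGJL} analyzed list scheduling for file transfers. They obtained the factor $2$ for single ports, and the factor $5/2$ for arbitrary numbers of ports. For an open shop with $m$ machines, the greedy rule, due to Racsm\'any (see~\cite{BF82}), exceeds the largest machine load by at most $(m-1)p$. Sevastianov and Woeginger~\cite{SevW} gave an approximation scheme for each fixed $m$. A line of work going back to~\cite{BF82,Fiala} shows that there is no loss at all when the largest machine load is large enough in terms of $m$ and $p$. Very recently, Cherniavskii et al.~\cite{Cher} proved that a load of $23mp$ suffices. These results are sharper than ours when there are few machines. They give no improvement on Theorem~\ref{thm:greedy} when $p\ll\Delta\ll mp$ and $m$ is part of the input.

For unit lengths the problem is edge coloring, which is NP-hard~\cite{Holyer}. Kahn~\cite{Kahn} proved that the chromatic index of a multigraph is asymptotic to its fractional version, and Sanders and Steurer~\cite{SS} gave an asymptotic approximation scheme. Sharper bounds appear in~\cite{Scheide,CYZ}. Theorem~\ref{thm:main} extends these statements to edges that need intervals of arbitrary lengths, and uses them as a subroutine. The same unit-length model has been studied with completion time objectives, see e.g.~\cite{RS}.

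Two other results are close in spirit. Buchsbaum et al.~\cite{BKKRT} showed that in dynamic storage allocation the optimum is asymptotic to the load when all objects are small, also by working through the size scales in turn. Gajjala and Khan~\cite{GK} recently obtained asymptotically optimal bounds for weighted edge coloring. There the edges of one color may share a node up to a capacity, and need not be ordered in time.

Several of our tools are classical. Switching two colors along a component goes back to Kempe, and to K\"onig~\cite{Konig} for edge colorings. We choose the switches using a discrepancy theorem of Harvey~\cite{Harvey}. We assign transfers in many small batches, as in R\"odl's nibble~\cite{Rodl}, and round by the method of~\cite{BeckFiala,Karp}.

\section{Definitions and Basic Lemmas}\label{sec:lem}

The transfers between two nodes $u,v$ form a \emph{bundle}, whose \emph{weight} $x_{uv}$ is their total length. The relaxed optimum depends only on the vector $x$ of weights, and we also write it as $T^*(x)$. Let $\Delta(x)\triangleq\max_u\sum_v x_{uv}$ and $\mu(x)\triangleq\max_{uv}x_{uv}$, and let $x(S)$ be the total weight inside $S\subseteq V$. Edmonds' description of the matching polytope~\cite{Edmonds} states that
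\begin{align}\label{eq:edmonds}
T^*(x)=\max\left\{\Delta(x),\ \max_{|S|\ge3\text{ odd}}\frac{2x(S)}{|S|-1}\right\}.
\end{align}
In particular, $T^*$ is monotone, homogeneous and subadditive.

\begin{lemma}\label{lem:frac}
(i) $T^*(x)\le\Delta(x)+\mu(x)$.

(ii) Suppose that $T^*(x)\le\tau$, and that every load and every weight of $x'$ exceeds that of $x$ by at most $a$, where $0<a\le\tau$. Then $T^*(x')\le\tau+3\sqrt{a\tau}$.
\end{lemma}

\begin{proof}
The ratio in~\eqref{eq:edmonds} is at most $\mu|S|$, and also at most $\Delta+\Delta/(|S|-1)$. The first bound gives (i) if $(|S|-1)\mu\le\Delta$, and the second gives it otherwise.

For (ii), note that $\Delta(x')\le\tau+a$, and put $s=\sqrt{\tau/a}\ge1$. If $|S|-1\ge s$, the ratio for $x'$ is at most $(1+1/s)(\tau+a)$. Otherwise it is at most $\tau+a|S|\le\tau+a(s+1)$. Both quantities are at most $\tau+3\sqrt{a\tau}$.
\end{proof}

We need two known facts about edge coloring.

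\begin{lemma}\label{lem:color}
A multigraph $H$ with unit lengths can be properly edge-colored in polynomial time (i) with $\Delta(H)+\mu(H)$ colors, and (ii) with $T^*(H)+O(\sqrt{T^*(H)})$ colors.
\end{lemma}

Part (i) is Vizing's theorem~\cite{Vizing}. For part (ii), the chromatic index satisfies $\chi'\le\max\{\Delta+\sqrt{\Delta/2},\lceil T^*\rceil\}$ by~\cite{Scheide,CYZ}, and the algorithm of~\cite{SS} uses at most $\chi'+\sqrt{9\chi'/2}$ colors.

The next lemma is a standard rounding statement~\cite{BeckFiala,Karp}. Suppose each transfer $e$ has finitely many \emph{options} $o$, with fractions $y_{e,o}\ge0$ that sum to one. Suppose each pair $(e,o)$ belongs to at most three \emph{groups}. The load of a group is the sum of $p_ey_{e,o}$ over its pairs.

\begin{lemma}\label{lem:round}
One can choose in polynomial time a single option $o$ for each $e$, with $y_{e,o}>0$, so that the load of every group grows by at most $6p$.
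\end{lemma}

\begin{proof}
Call a variable floating if it lies in $(0,1)$, and call a group live if it has at least seven floating variables. Suppose there are $n>0$ floating variables. Then at most $3n/7$ groups are live. At most $n/2$ transfers have a floating variable, since each such transfer has at least two.

Hence some nonzero change of the floating variables preserves the loads of all live groups and all the sums $\sum_oy_{e,o}$. Move in this direction until a variable reaches $0$ or $1$, and repeat. A group keeps its load while it is live. Afterwards only six of its variables can change.
\end{proof}

We also use the following case of Harvey's theorem. It is obtained from~\cite[Theorem 2]{Harvey} by dividing the matrix by $h$ and taking both of his norm bounds to be $1/h$.

\begin{lemma}[\cite{Harvey}]\label{lem:harvey}
Let $0<h\le1/4$. Let $A$ be a real matrix whose entries have absolute value at most $h$, and whose rows and columns have $\ell_1$-norm at most $1$. There is a vector $\sigma$ of signs with $\|A\sigma\|_\infty=O(\sqrt{h\log(1/h)})$.
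\end{lemma}

The proof in~\cite{Harvey} applies the local lemma to independent random signs, so the algorithm of Moser and Tardos~\cite{MT} finds $\sigma$ in expected polynomial time.

Before turning to the main lemma, let us see why the idle times of different nodes must be spread out.

\begin{example}\label{ex:hub}
A hub $u$ has a transfer of length $1/m$ to each of $v_1,\ldots,v_m$. Each $v_i$ also has a bundle of weight $1-1/m$ to a private node $w_i$. The network is bipartite, so $T^*=\Delta=1$. If all the private bundles run at the same times, the hub is idle during these times, and the schedule has length at least $2-1/m$.

If each private bundle is a single file, we obtain the known extremal open shop (see~\cite{W18}). Each transfer of the hub lies in $[0,T-1+1/m]$ or in $[1-1/m,T]$, so $T\ge3/2-1/m$. In particular, the additive term in~\eqref{eq:question} cannot be dropped.
\end{example}

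A \emph{labeled coloring} of a multigraph $H$ is a proper edge coloring with $N$ colors in which, at each node, some of the missing colors are given one label each. We write $I_{v,j}(c)=1$ if color $c$ has label $j$ at node $v$, and $I_{v,j}(c)=0$ otherwise. The \emph{share} of label $j$ at $v$ is
\begin{align}
q_{v,j}\triangleq\frac1N\sum_c I_{v,j}(c).
\end{align}

Fix two colors $c,c'$, and consider the spanning subgraph formed by the edges of these colors. To \emph{switch} one of its components is to exchange $c$ and $c'$ on its edges, and also in the labels of its nodes. The following is the counterpart of the $2$-coloring argument in~\cite[Section 3]{AST}.

\begin{lemma}\label{lem:switch}
Switching any collection of components gives a labeled coloring with the same shares. Each component contains at most two nodes at which $c$ or $c'$ is labeled.
\end{lemma}

\begin{proof}
The subgraph is a union of two matchings. Its components are therefore even cycles and paths, where an isolated node counts as a path. At every node of a switched component the roles of $c$ and $c'$ are simply exchanged, which proves the first claim. A labeled color is missing at its node, and only the ends of a path miss $c$ or $c'$.
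\end{proof}

A \emph{test} $r$ consists of a label $j(r)$ and nonnegative weights $w_r(v)$ on the nodes. Its value at color $c$ is
\begin{align}
Z_r(c)\triangleq\sum_vw_r(v)\,I_{v,j(r)}(c).
\end{align}
We now show that switches can make every test nearly constant across the colors, however many tests there are.

\begin{lemma}\label{lem:mix}
Let $N=2^d$ and $0<h\le1/4$. Suppose that a finite family of tests satisfies
\begin{align}\label{eq:tests}
w_r(v)\le h/2,\qquad\sum_vw_r(v)\le1,\qquad\sum_rw_r(v)\le1/2.
\end{align}
Then any labeled coloring can be switched into one in which, for all $r$ and $c$,
\begin{align}
\Big|Z_r(c)-\sum_vw_r(v)\,q_{v,j(r)}\Big|=O\big(d\sqrt{h\log(1/h)}\big).
\end{align}
\end{lemma}

\begin{proof}
First fix two colors $c,c'$. For each of their components $K$ put
\begin{align}
A_{r,K}\triangleq\sum_{v\in K}w_r(v)\big(I_{v,j(r)}(c)-I_{v,j(r)}(c')\big).
\end{align}
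By Lemma~\ref{lem:switch}, at most two nodes contribute to the column of $K$. So~\eqref{eq:tests} shows that $A$ satisfies the assumptions of Lemma~\ref{lem:harvey}. Take the signs $\sigma$ given by that lemma, and switch the components with $\sigma_K=-1$.

The sum $Z_r(c)+Z_r(c')$ does not change, and the difference becomes $(A\sigma)_r$. Thus both values end up within $\theta=O(\sqrt{h\log(1/h)})$ of their former average. Other colors are not affected.

Now identify the colors with $\{0,1\}^d$. In round $i=1,\ldots,d$, apply this operation to every pair of colors that differ only in coordinate $i$. By induction, after round $i$ the value $Z_r(c)$ is within $i\theta$ of the average of the initial values over the colors that agree with $c$ in the last $d-i$ coordinates. For $i=d$ this average is $\sum_vw_r(v)q_{v,j(r)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

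The lengths may range over arbitrarily many scales. We treat the largest scales directly, and pass the rest to a recursive call with twice the precision, so that the losses form a geometric series.

\begin{lemma}\label{lem:rec}
There is a constant $k_0$ such that the following holds for every power of two $k\ge k_0$. If $T^*(G)\le\tau$ and $p\le k^{-22}\tau$, then $T(G)\le(1+32/k)\tau$.
\end{lemma}

\begin{proof}
Fix an upper bound on the number of transfers, and use downward induction on $k$. If $|E|\le k^{22}$, we can run the transfers one after another. So assume the claim for $2k$, and scale time so that $\tau=1$. All the estimates below hold once $k$ exceeds an absolute constant. Set
\begin{gather*}
h=k^{-15},\qquad N=k^{16},\qquad B=k^4,\qquad \ell=\frac1{NB}=k^{-20},\\
t_0=2k^3,\qquad q_0=1/t_0,\qquad\gamma=k^{-4}.
\end{gather*}

\emph{Classes.} Call a bundle and its transfers \emph{heavy} if its weight exceeds $h$, and \emph{light} otherwise. A node lies in at most $1/h=N/k$ heavy bundles.

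A light transfer is of class $0$ if its length is at most $(2k)^{-22}\ell$. The lengths of the other light transfers differ by a factor of at most $2^{22}k^{20}$. We divide them into classes $1,2,\ldots$, within each of which the lengths differ by a factor of at most $1+1/k$. This takes $O(k\log k)$ classes, so there are at most $k^2$ classes in all. Let $f_{v,j}$ be the total length of the light transfers of class $j$ at $v$.

\emph{A labeled coloring.} Form a multigraph $H$ on $V$ with
\begin{align}
n_{uv}=\lceil(1-4/k)Nx_{uv}\rceil
\end{align}
unit edges for each heavy bundle $uv$. By subadditivity, and by Lemma~\ref{lem:frac}(i) applied to the rounding increments,
\begin{align}
T^*(H)\le(1-4/k)N+N/k+1.
\end{align}
Since $\sqrt N=o(N/k)$, Lemma~\ref{lem:color}(ii) colors $H$ with $N$ colors.

At each node $v$ and for each class $j$, give the label $j$ to $\lceil(1-4/k)N(f_{v,j}+k^{-3})\rceil$ of the missing colors. There are enough of them: the load of $v$ is at most $1$, so the degree of $v$ in $H$ plus the number of its labels is at most
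\begin{align}
(1-4/k)N+N/k+k^2\cdot Nk^{-3}+k^2\le N.
\end{align}
The resulting shares satisfy
\begin{align}\label{eq:shares}
q_{v,j}\ge(1-4/k)(f_{v,j}+k^{-3})\ge q_0.
\end{align}

\emph{A fractional assignment.} We work in batches $t=B,B-1,\ldots,t_0+1$. Batch $t$ has one \emph{window} $(t,c)$ for each color $c$. Let $\rho_e$ be the fraction of a light transfer $e$ that is not yet assigned to a window; initially $\rho_e=1$. Let $R_{u,j}(t)$ be the sum of $\rho_ep_e$ over the light transfers of class $j$ at $u$ when batch $t$ begins, and let $R_{u,j}(t_0)$ be its final value.

At the beginning of batch $t$, define a test for each node $u$ and class $j$. Its label is $j$, and its weights are
\begin{align}
w_{(u,j)}(v)=\frac{q_0}{2q_{v,j}}\sum_{e=uv\text{ of class }j}\rho_ep_e.
\end{align}
Light bundles have weight at most $h$, all loads are at most $1$, and $q_0\le q_{v,j}$. Hence these tests satisfy~\eqref{eq:tests}. Apply Lemma~\ref{lem:mix} and multiply its conclusion by $2/q_0=4k^3$. The error is then $O(k^{-9/2}\log^{3/2}k)\le\gamma$. We obtain a labeled coloring, with the same shares, in which
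\begin{align}\label{eq:fair}
\bigg|\sum_{\substack{e=uv\text{ at }u\\ \text{of class }j}}\frac{\rho_ep_e\,I_{v,j}(c)}{q_{v,j}}-R_{u,j}(t)\bigg|\le\gamma\qquad\text{for all }u,j,c.
\end{align}

Using this coloring, assign to window $(t,c)$ the fraction
\begin{align}\label{eq:assign}
y_{e,(t,c)}=\rho_e\,\frac{I_{u,j}(c)\,I_{v,j}(c)}{tN\,q_{u,j}\,q_{v,j}}
\end{align}
of each light transfer $e=uv$ of class $j$. Here $\rho_e$ is its value at the beginning of the batch. Exactly $Nq_{u,j}$ colors have label $j$ at $u$. So the fractions~\eqref{eq:assign} sum over $c$ to at most $\rho_e/(tq_{v,j})\le\rho_e$, and the assignment is legitimate.

By~\eqref{eq:fair}, the batch reduces $R_{u,j}$ by at least $(R_{u,j}(t)-\gamma)/t$. That is,
\begin{align}
R_{u,j}(t-1)-\gamma\le\frac{t-1}{t}\big(R_{u,j}(t)-\gamma\big).
\end{align}
Since $R_{u,j}(B)=f_{u,j}$, it follows that
\begin{align}\label{eq:remain}
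R_{u,j}(t)\le\frac tBf_{u,j}+\gamma\qquad\text{for }t_0\le t\le B.
\end{align}

Let us bound the fractional loads. If $c$ has label $j$ at $u$ in batch $t$, then by~\eqref{eq:fair}, \eqref{eq:remain} and~\eqref{eq:shares} the load of $u$ in window $(t,c)$ is at most
\begin{align}\label{eq:winload}
\frac{R_{u,j}(t)+\gamma}{tNq_{u,j}}\le\ell\,\frac{f_{u,j}+2\gamma B/t_0}{q_{u,j}}=\ell\,\frac{f_{u,j}+k^{-3}}{q_{u,j}}\le(1+5/k)\ell.
\end{align}
The weight that a light bundle has in one window is at most
\begin{align}\label{eq:winbundle}
\frac{h}{t_0Nq_0^2}=2k^{-8}\ell.
\end{align}

Each transfer of a heavy bundle $uv$ is divided equally among the windows $(t,c)$ for which $c$ colors an edge $uv$ of $H$ in batch $t$. There are $(B-t_0)n_{uv}$ such windows, so the weight of the bundle in each is at most
\begin{align}\label{eq:winheavy}
\frac{\ell}{(1-2/k)(1-4/k)}\le(1+7/k)\ell.
\end{align}

Finally, the unassigned fractions of the light transfers go to one extra window. By~\eqref{eq:remain}, the load of a node in that window is at most $t_0/B+k^2\gamma=2/k+k^{-2}$.

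\emph{Rounding.} Apply Lemma~\ref{lem:round} with the windows as options. For every window, take one group for each node and one for each bundle. Every transfer now lies in a single window, and each of the bounds above grows by at most $6p\le6\ell/k^2$.

In batch $t$, a color $c$ at a given node is either on one edge of $H$, or carries one label, or is unused. The transfers in window $(t,c)$ therefore split into node-disjoint parts, which can run in parallel. There are three kinds of parts.

\begin{enumerate}
\item Transfers of one heavy bundle. By~\eqref{eq:winheavy}, they can be run one after another in time $(1+8/k)\ell$.

\item Light transfers of one class $j\ge1$. By~\eqref{eq:winload} and~\eqref{eq:winbundle}, their loads are at most $\Delta'=(1+6/k)\ell$ and their bundle weights are at most $\mu'=\ell/k$. If $s$ is their largest length, all their lengths are at least $s/(1+1/k)$. Lemma~\ref{lem:color}(i) thus splits them into at most $(1+1/k)(\Delta'+\mu')/s$ matchings. Giving time $s$ to each matching takes at most $(1+9/k)\ell$.

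\item Light transfers of class $0$. The same bounds $\Delta',\mu'$ hold, so by Lemma~\ref{lem:frac}(i) their relaxed optimum is at most $\tau'=(1+7/k)\ell$. Their lengths are at most $(2k)^{-22}\tau'$. By the induction hypothesis they can be scheduled in time $(1+16/k)\tau'\le(1+24/k)\ell$.
\end{enumerate}

There are at most $NB=1/\ell$ windows $(t,c)$, and we run them one after another. The extra window has loads at most $3/k$, so it takes time at most $6/k$ by Theorem~\ref{thm:greedy}. The total is at most $1+30/k$.
\end{proof}

To deduce~\eqref{eq:main}, write $T^*=T^*(G)$ and let $k$ be the largest power of two not exceeding $(T^*/p)^{1/22}$. Then $1/k<2(p/T^*)^{1/22}$. If $k\ge k_0$, apply Lemma~\ref{lem:rec}. Otherwise Theorem~\ref{thm:greedy} gives $T(G)\le(1+k_0/k)T^*$. So we may take $\kappa=2\max\{32,k_0\}$.

It remains to check the running time. A call does more than run its transfers in sequence only if $k^{22}<|E|$. In that case it has fewer than $|E|$ windows, and each of its steps takes expected polynomial time. The numbers $\rho_e$ are products of at most $B$ rationals of $O(\log k)$ bits each. The recursion has depth $O(\log|E|)$, and the calls at a given depth have disjoint sets of transfers, so there are $O(|E|\log|E|)$ nonempty calls. This completes the proof of Theorem~\ref{thm:main}.

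\begin{remark}
If $G$ is simple, no bundle is heavy, and every component in Lemma~\ref{lem:switch} is a single node. In a general network the heavy bundles carry the odd-set constraints of~\eqref{eq:edmonds}, so the nodes cannot choose their windows independently. Lemma~\ref{lem:mix} lets us start from an arbitrary coloring of these bundles and make it as well spread as an independent choice would be.
\end{remark}

\section{Multiple ports and general costs}\label{sec:ports}

In the full model of~\cite{CGJL}, each node has a given number of \emph{ports}, and can take part in that many transfers at once. One may also care about objectives other than the makespan. The next result handles both extensions. As in~\cite{AST}, the solution does not depend on the cost function.

\begin{theorem}\label{thm:all}
Let a preemptive schedule for a network with ports be given, in which transfer $e$ first runs at time $S_e$ and finishes at time $C_e$. For every $\epsilon\in(0,1]$ there is an uninterrupted schedule in which every transfer $e$ starts no earlier than $S_e$, and finishes by
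\begin{align}
(1+\epsilon)C_e+O(\epsilon^{-22})\,p.
\end{align}
It can be found in expected time polynomial in $1/\epsilon$ and in the size of the given schedule.
\end{theorem}

\begin{proof}
Put $\eta=\epsilon/5$ and $W=\kappa'\eta^{-22}p$, where $\kappa'$ is a large absolute constant. Cut time into intervals $[\tau_{i-1},\tau_i)$, where
\begin{align}
\tau_0=0,\qquad W_i=W+\eta\tau_{i-1},\qquad\tau_i=\tau_{i-1}+W_i.
\end{align}
Since the $W_i$ grow geometrically, polynomially many intervals cover the given schedule.

At each moment, give the running transfers distinct ports at their endpoints. An option for $e=uv$ consists of an interval, a port of $u$ and a port of $v$. Let $y_{e,o}$ be the fraction of $e$ that is processed according to option $o$. For each interval, take one group for each port and one for each pair of ports, and apply Lemma~\ref{lem:round}.

Let $G_i$ be the multigraph of the transfers assigned to interval $i$, with the ports as its nodes. Before rounding, the weights in this interval had relaxed optimum at most $W_i$, as the given schedule shows. Lemma~\ref{lem:frac}(ii) then gives
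\begin{align}
T^*(G_i)\le W_i+3\sqrt{6pW_i}.
\end{align}
As $p/W_i\le\eta^{22}/\kappa'$, Theorem~\ref{thm:main} yields $T(G_i)\le(1+\eta)W_i$ when $\kappa'$ is large enough.

Start the schedule of $G_i$ at time $(1+\eta)\tau_i$. These schedules do not overlap, because $W_i\le W_{i+1}$. A transfer $e$ of $G_i$ was running at some time in interval $i$, so $S_e\le\tau_i$ and $C_e\ge\tau_{i-1}$. It now starts after $S_e$ and finishes by
\begin{align*}
(1+\eta)(\tau_i+W_i)=(1+\eta)\big((1+2\eta)\tau_{i-1}+2W\big)\le(1+\epsilon)C_e+3W.
\end{align*}
\end{proof}

With ports, a shortest preemptive schedule can still be found in polynomial time. It is a linear program whose dual separation problem is maximum-weight degree-constrained matching~\cite{GLS}. Theorem~\ref{thm:all} therefore gives an asymptotic approximation scheme for the full file transfer problem. It also respects release dates. Moreover, it carries any preemptive guarantee for a nondecreasing function of the completion times over to uninterrupted schedules, up to the stated change in those times.

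\section{Long transfers}\label{sec:long}

We now allow transfers of any length, provided that the long ones are disjoint. For open shops this means that each job and each machine has at most one long operation. The class contains the extremal instance of Example~\ref{ex:hub}, so the constant below is the best possible.

\begin{theorem}\label{thm:long}
For every $\delta>0$ there is an $\epsilon>0$ such that the following holds. If $G$ is simple and its transfers longer than $\epsilon\Delta(G)$ form a matching, then $T(G)\le(3/2+\delta)\Delta(G)$.
\end{theorem}

\begin{proof}
Scale time so that $\Delta(G)=1$, and fix $\eta\le\delta/3$ with $1/\eta$ an integer. Call a transfer long if its length exceeds $\epsilon$, and short otherwise. Let $a_v$ be the length of the long transfer at $v$, or $0$ if there is none. Let $\alpha_v$ be the least element of $\{\eta,2\eta,\ldots,1\}$ with $\alpha_v\ge1-a_v$. The short transfers at $v$ have total length at most $\alpha_v$, and $a_v\le1-\alpha_v+\eta$.

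The components of the matching of long transfers are pairs and single nodes. We will declare each component \emph{early} ($\sigma=+1$) or \emph{late} ($\sigma=-1$). On the time axis $[0,3/2]$, an early node $v$ reserves the interval $[\alpha_v/2,1-\alpha_v/2]$. A late node reserves its mirror image under $t\mapsto3/2-t$.

For each short transfer $e=uv$, and each of the four choices of signs at its ends, we define a probability density $\varphi_e$ on $[0,3/2]$. Name the ends so that $\alpha\triangleq\alpha_u\ge\beta\triangleq\alpha_v$. Suppose that $u$ is early; the densities for late $u$ are obtained by reversing both signs and taking mirror images.

If $v$ is late, let $\varphi_e=2/\alpha$ on $[0,\alpha/2]$. If $v$ is early, let $\varphi_e=g/\int g$, where
\begin{align}
g=\begin{cases}
2/\alpha&\text{on }[1-\beta/2,\ 3/2-\alpha/2],\\
\min\{2/\alpha,\ 2/\beta-2/\alpha\}&\text{on }(3/2-\alpha/2,\ 3/2],
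\end{cases}
\end{align}
and $g=0$ elsewhere. We have
\begin{align}
\int g=\frac{1+\beta-\alpha}{\alpha}+\min\Big\{1,\ \frac\alpha\beta-1\Big\}\ge1.
\end{align}
This is clear if $\alpha\ge2\beta$, and otherwise follows from $\alpha\le1$ and $\beta/\alpha+\alpha/\beta\ge2$. Hence $\varphi_e\le g$. In all cases $\varphi_e$ vanishes inside the intervals reserved by $u$ and $v$.

Fix the sign of one end $w$ of $e$. We claim that the two densities obtained by varying the sign of the other end sum to at most $2/\alpha_w$ almost everywhere. By symmetry we may take $w$ to be early. If $w=u$, the two densities are at most $2/\alpha$ and are supported on $[0,\alpha/2]$ and $[1-\beta/2,3/2]$, which do not overlap. If $w=v$, one density is at most $g$, and the other equals $2/\alpha$ on $[3/2-\alpha/2,3/2]$. Their sum is at most $2/\beta$ by the definition of $g$.

Cut $[0,3/2]$ into \emph{zones} of length $\eta/2$. Every reserved interval is a union of zones or a single point. For a short transfer $e=wv$, let $y^{s,s'}_{e,z}$ be the integral of $\varphi_e$ over zone $z$ when $w$ has sign $s$ and $v$ has sign $s'$. If $w$ has sign $s$, its fractional load in zone $z$ is
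\begin{align}\label{eq:zone}
\sum_{e=wv}p_e\,\frac{y^{s,+}_{e,z}+y^{s,-}_{e,z}}2+\sum_{e=wv}\sigma_v\,p_e\,\frac{y^{s,+}_{e,z}-y^{s,-}_{e,z}}2,
\end{align}
where the sums are over the short transfers at $w$. By the claim, the first sum is at most $\eta/2$.

The second sum is entry $(w,s,z)$ of a vector $A\sigma$, where $A$ has one column for each component. A component has at most two nodes and $G$ is simple, so the entries of $A$ have absolute value at most $\epsilon$. Its rows have $\ell_1$-norm at most $1/2$. Each $\varphi_e$ integrates to one, so its columns have $\ell_1$-norm at most $4$. Applying Lemma~\ref{lem:harvey} to $A/4$, we find signs for which all these sums are $O(\sqrt{\epsilon\log(1/\epsilon)})$.

Now assign each short transfer to one zone by Lemma~\ref{lem:round}, with a group for each node and zone. For fixed $\eta$ and $\epsilon\to0$, every zone has loads at most $\eta/2+o(1)$, and bundle weights at most $\epsilon$. By Lemma~\ref{lem:frac}(i) and Theorem~\ref{thm:main}, it can be scheduled in time $\eta/2+o(1)$, uniformly over $G$. Stretch all zones to this common length, and insert idle periods of length $\eta$ at the original times $1/2$ and $1$.

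Every reserved interval contains one of these two times. So it now has length at least $1-\alpha_v+\eta\ge a_v$, and the long transfer at $v$ fits inside it. The schedule has length $3/2+2\eta+o(1)$, which is at most $3/2+\delta$ for small $\epsilon$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that forbidding interruptions costs asymptotically nothing in a file transfer network, and in particular in an open shop, once the transfers are short compared with the schedule. The bound does not depend on the number of nodes, the number of ports, or the range of the lengths.

The exponent $1/22$ was chosen to keep the proof short, and the constant $\kappa$ is far too large for practical use. Example~\ref{ex:hub} shows that the additive loss can approach $p/2$, and we know of no family in which it grows faster than $p$. It would be interesting to decide whether $T(G)\le T^*(G)+O(p)$ always holds. For unit lengths this is a form of the Goldberg--Seymour bound. It would also be interesting to make the algorithm deterministic; its only random step is Lemma~\ref{lem:harvey}.

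Our method does not cover arbitrary instances with several long transfers at a node. Lemma~\ref{lem:mix} spreads idle time when each neighbor contributes only a little, and Theorem~\ref{thm:long} uses the fact that disjoint long transfers can be placed independently of each other. When long transfers share nodes, neither property is available. What Theorem~\ref{thm:long} does show is that any family of open shops whose ratio $T/\Delta$ stays above a constant larger than $3/2$ must contain jobs or machines with two operations of length $\Omega(\Delta)$.

\begin{thebibliography}{99}

\bibitem{AST} N.~Ardimanov, O.~Shayevitz and I.~Tamo, ``Minimum guesswork with an unreliable oracle,'' arXiv preprint, Nov.\ 2018.

\bibitem{BF82} I.~B\'ar\'any and T.~Fiala, ``Nearly optimum solution of multimachine scheduling problems'' (in Hungarian), \emph{Szigma}, vol.~15, 1982.

\bibitem{BeckFiala} J.~Beck and T.~Fiala, ```Integer-making' theorems,'' \emph{Discrete Appl.\ Math.}, vol.~3, 1981.

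\bibitem{BKKRT} A.~L. Buchsbaum, H.~Karloff, C.~Kenyon, N.~Reingold and M.~Thorup, ``OPT versus LOAD in dynamic storage allocation,'' \emph{SIAM J.\ Comput.}, vol.~33, 2004.

\bibitem{CYZ} G.~Chen, X.~Yu and W.~Zang, ``Approximating the chromatic index of multigraphs,'' \emph{J.\ Comb.\ Optim.}, vol.~21, 2011.

\bibitem{Cher} M.~Cherniavskii, M.~Koshelev, A.~Kupavskii, S.~Moiseev, F.~Ozhegov and A.~Shekhovtsov, ``Closing open shop up to constant factors,'' arXiv:2611.38982, 2026.

\bibitem{CGJL} E.~G. Coffman, Jr., M.~R. Garey, D.~S. Johnson and A.~S. LaPaugh, ``Scheduling file transfers,'' \emph{SIAM J.\ Comput.}, vol.~14, 1985.

\bibitem{Edmonds} J.~Edmonds, ``Maximum matching and a polyhedron with 0,1-vertices,'' \emph{J.\ Res.\ Nat.\ Bur.\ Standards B}, vol.~69, 1965.

\bibitem{Fiala} T.~Fiala, ``An algorithm for the open-shop problem,'' \emph{Math.\ Oper.\ Res.}, vol.~8, 1983.

\bibitem{GK} R.~Gajjala and A.~Khan, ``Asymptotically optimal weighted edge colorings via local bin packing,'' arXiv:2611.03190, 2026.

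\bibitem{GS} T.~Gonzalez and S.~Sahni, ``Open shop scheduling to minimize finish time,'' \emph{J.\ ACM}, vol.~23, 1976.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver, ``The ellipsoid method and its consequences in combinatorial optimization,'' \emph{Combinatorica}, vol.~1, 1981.

\bibitem{Harvey} N.~J.~A. Harvey, ``A note on the discrepancy of matrices with bounded row and column sums,'' \emph{Discrete Math.}, vol.~338, 2015. Theorem numbering as in arXiv:1307.2159.

\bibitem{Holyer} I.~Holyer, ``The NP-completeness of edge-coloring,'' \emph{SIAM J.\ Comput.}, vol.~10, 1981.

\bibitem{Kahn} J.~Kahn, ``Asymptotics of the chromatic index for multigraphs,'' \emph{J.\ Combin.\ Theory Ser.\ B}, vol.~68, 1996.

\bibitem{Karp} R.~M. Karp, F.~T. Leighton, R.~L. Rivest, C.~D. Thompson, U.~V. Vazirani and V.~V. Vazirani, ``Global wire routing in two-dimensional arrays,'' \emph{Algorithmica}, vol.~2, 1987.

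\bibitem{Konig} D.~K\"onig, ``\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre,'' \emph{Math.\ Ann.}, vol.~77, 1916.

\bibitem{MT} R.~A. Moser and G.~Tardos, ``A constructive proof of the general Lov\'asz local lemma,'' \emph{J.\ ACM}, vol.~57, 2010.

\bibitem{Rodl} V.~R\"odl, ``On a packing and covering problem,'' \emph{European J.\ Combin.}, vol.~6, 1985.

\bibitem{RS} L.~Rohwedder and L.~Schnaars, ``Graph scheduling with group completion times,'' arXiv:2606.31530, 2026.

\bibitem{SS} P.~Sanders and D.~Steurer, ``An asymptotic approximation scheme for multigraph edge coloring,'' \emph{ACM Trans.\ Algorithms}, vol.~4, 2008.

\bibitem{Scheide} D.~Scheide, ``Graph edge colouring: Tashkinov trees and Goldberg's conjecture,'' \emph{J.\ Combin.\ Theory Ser.\ B}, vol.~100, 2010.

\bibitem{SW99} P.~Schuurman and G.~J. Woeginger, ``Polynomial time approximation algorithms for machine scheduling: ten open problems,'' \emph{J.\ Scheduling}, vol.~2, 1999.

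\bibitem{SevW} S.~V. Sevastianov and G.~J. Woeginger, ``Makespan minimization in open shops: a polynomial time approximation scheme,'' \emph{Math.\ Programming}, vol.~82, 1998.

\bibitem{Vizing} V.~G. Vizing, ``On an estimate of the chromatic class of a $p$-graph'' (in Russian), \emph{Diskret.\ Analiz}, vol.~3, 1964.

\bibitem{Williamson} D.~P. Williamson, L.~A. Hall, J.~A. Hoogeveen, C.~A.~J. Hurkens, J.~K. Lenstra, S.~V. Sevast'janov and D.~B. Shmoys, ``Short shop schedules,'' \emph{Oper.\ Res.}, vol.~45, 1997.

\bibitem{W18} G.~J. Woeginger, ``The open shop scheduling problem,'' in \emph{Proc.\ STACS}, LIPIcs vol.~96, pp.~4:1--4:12, 2018.

\end{thebibliography}

\end{document}
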